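\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,euscript,stmaryrd}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Db}{\operatorname{D^b}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
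\newcommand{\sA}{\EuScript{A}}
\newcommand{\sB}{\EuScript{B}}
\newcommand{\sC}{\EuScript{C}}
\newcommand{\sD}{\EuScript{D}}
\newcommand{\sE}{\EuScript{E}}
\newcommand{\sK}{\EuScript{K}}
\newcommand{\sN}{\EuScript{N}}
\newcommand{\sS}{\EuScript{S}}
\newcommand{\sT}{\EuScript{T}}
\newcommand{\sU}{\EuScript{U}}
\newcommand{\sX}{\EuScript{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\lbr}{\llbracket}
\newcommand{\rbr}{\rrbracket}
\newcommand{\Lot}{\otimes^{\mathbf L}}

\begin{document}

\title{Short and long composition series of derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the lengths of composition series of a triangulated category, in the sense of Hirano, Kalck and Ouchi, are not controlled by its Grothendieck group. Every non-zero smooth and proper dg category can be enlarged by seven exceptional objects to a category with a composition series of length ten. If $S$ is a blow-up of the complex projective plane, $\varepsilon>0$ and $n$ is large, then $\Db(S^n)$ has composition series of every length at least $\varepsilon\cdot\rk K_0(S^n)$. This answers three questions of Hirano, Kalck and Ouchi, already for toric Fano varieties. We also embed the derived category of any smooth projective variety into that of a smooth projective rational variety of finite length.
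\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

The thick subcategories of the derived category of a projective variety can rarely be listed. Hirano, Kalck and Ouchi \cite{HKO} proposed to measure the lattice they form by its finite maximal chains. A non-zero triangulated category is \emph{simple} if its only thick subcategories are $0$ and itself. A \emph{composition series} of length $n$ in $\sT$ is a chain of thick subcategories
\[
0=\sS_0\subsetneq\sS_1\subsetneq\cdots\subsetneq\sS_n=\sT
\]
with simple quotients $\sS_i/\sS_{i-1}$. The lengths that occur form the \emph{length spectrum} $\LS(\sT)$. Its infimum is the \emph{length} $\ell(\sT)$, and its supremum is the \emph{ultimate length}. One says that $\sT$ has the \emph{Jordan--Dedekind (JD) property} if $\LS(\sT)$ has exactly one element.

A full exceptional sequence gives a composition series of length $\rk K_0(\sT)$. For the derived category of an acyclic quiver there are no other composition series; this is \cite[Theorem 1.5]{HKO}, which rests on a theorem of Asai. In the same paper the JD property is shown to fail for toric surfaces with a curve of self-intersection less than $-1$, for certain derived-discrete algebras, and for some small resolutions of nodal threefolds.

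\subsection{Length and the Grothendieck group}

The additional series found in \cite{HKO} are longer than the full exceptional sequences, but less than twice as long, and none of the varieties involved is Fano. This suggests that lengths stay close to the rank of the Grothendieck group, and \cite[Questions 2.28, 2.46 and 4.20]{HKO} ask the following.
\begin{itemize}
\item[(Q1)] If $\sT$ has a full exceptional sequence, is $\ell(\sT)=\rk K_0(\sT)$?
\item[(Q2)] Can a category of finite length have infinite ultimate length?
\item[(Q3)] Does the JD property hold for smooth Fano varieties whose derived categories have finite length?
\end{itemize}
Behind these lies the problem of how far finite length is from the existence of a full exceptional sequence.

For semi-orthogonal decompositions, the Jordan--H\"older property is known to fail \cite{BBS,Kuz,Kr}. Those examples do not settle (Q1) or (Q2), because a component without admissible subcategories may still have many thick subcategories. A negative answer to (Q1) requires a \emph{simple} subquotient with a large Grothendieck group, together with composition series of everything above and below it.

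\subsection{Main results}

Our first result says that an arbitrary proper category can be absorbed into a single composition factor, at a cost that does not depend on the category. All categories are dg-enhanced; see Section \ref{sec:conv}.

\begin{thm}[Corollary \ref{cor:ten}]\label{intro:ten}
Let $\sA\neq0$ be a proper category with a split generator. Then there is a proper category
\[
\sT=\langle E_1,\dots,E_6,\sA,E_7\rangle,
\]
with $E_1,\dots,E_7$ exceptional, which has a composition series of length $10$. If $\sA$ is smooth, so is $\sT$.
\end{thm}

For $\sA=\Db(k^m)$ we get a category of length at most $10$ with a full exceptional sequence of length $m+7$. So (Q1) has a negative answer over every field, and no function of the length bounds the rank. Short series, and arbitrarily long ones, also occur on very familiar varieties.

\begin{thm}[Theorem \ref{thm:powers}]\label{intro:powers}
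Assume that $\operatorname{char}k=0$. Let $S$ be the blow-up of $\bP^2$ at a non-empty finite set of $k$-points, and let $\varepsilon>0$. For all sufficiently large $n$, the category $\Db(S^n)$ has a composition series of length $l$ for every integer
\[
l\geq\varepsilon\cdot\rk K_0(\Db(S^n)).
\]
\end{thm}

If one point is blown up, $S^n$ is a smooth toric Fano variety. Thus one variety gives negative answers to (Q1) and (Q3) and a positive answer to (Q2). The theorem also applies to powers of very general blow-ups. It does not decide the JD property of these surfaces themselves, which is \cite[Question 1.3]{HKO}.

Finally, finite length turns out to be much weaker than the existence of a full exceptional sequence.

\begin{thm}[Theorem \ref{thm:embed}]\label{intro:embed}
For every smooth projective variety $X$ there is a smooth projective rational variety $Y$ such that $\ell(\Db(Y))<\infty$ and $\Db(X)$ is an admissible subcategory of $\Db(Y)$.
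\end{thm}

The new composition factors are modelled on operator algebras. Kumjian \cite{Kum}, using a construction of Pimsner \cite{Pi}, embedded every separable unital $C^*$-algebra into a simple one with the same $K$-theory, namely the Toeplitz algebra of a faithful representation containing no non-zero compact operator. We prove a counterpart for thick subcategories over dg algebras (Theorem \ref{thm:toeplitz}). The algebra in question has infinitely many generators, and the main point of our construction is to obtain it as a subquotient of a proper category with only nine further composition factors. The long series arise by varying the representation inside one fixed category.

\subsection{Notations and conventions}\label{sec:conv}

We work over a field $k$. By a \emph{category} we mean an essentially small, idempotent complete, pretriangulated dg category. Functors and natural transformations are taken in the derived sense, so one may equally use $k$-linear stable $\infty$-categories. Auxiliary dg categories with finitely many objects are always called dg categories. A category is \emph{proper} if its morphism complexes $\RHom(x,y)$ have finite-dimensional total cohomology. In a semi-orthogonal decomposition there are no morphisms from right to left. We write $\lbr-\rbr$ for the thick subcategory generated by a class of objects.

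For a thick subcategory $\sU\subseteq\sT$, we denote by $\sT/\sU$ the idempotent completion of the dg quotient \cite{Dr}. Its thick subcategories correspond to those of $\sT$ containing $\sU$ \cite[Propositions 2.3 and 2.4]{HKO}. With $\LS(0)=\{0\}$, concatenation of chains gives
\begin{equation}\label{eq:add}
\LS(\sU)+\LS(\sT/\sU)\subseteq\LS(\sT).
\end{equation}
In particular, lengths of series can be added along a semi-orthogonal decomposition.

Gradings are cohomological, and modules are right modules unless stated otherwise. For a graded vector space $H$, we write $H^\vee$ for its graded dual and $k\langle H\rangle$ for its tensor algebra. Pull-backs and push-forwards are derived.

\section{Gluing of categories}

\subsection{Cylinders}

Let $\Phi\colon\sC\to\sD$ be a functor. We denote by $\Cyl(\Phi)$ the category of triples $(c,z,\varphi)$ with $c\in\sC$, $z\in\sD$ and $\varphi\colon\Phi c\to z$. The complex of morphisms from $(c,z,\varphi)$ to $(c',z',\varphi')$ is
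\begin{equation}\label{eq:hom}
\fib\bigl(\RHom(c,c')\oplus\RHom(z,z')\longrightarrow\RHom(\Phi c,z')\bigr),
\end{equation}
where the map is $(\lambda,f)\mapsto\varphi'\Phi(\lambda)-f\varphi$.

We recall some standard facts; see \cite[Section 4]{KL} and \cite[Section 4]{Ef}. The embeddings $z\mapsto(0,z,0)$ and $c\mapsto(c,\Phi c,\id)$ give a semi-orthogonal decomposition
\[
\Cyl(\Phi)=\langle\sD,\sC\rangle,\qquad\RHom(z,c)=\RHom_{\sD}(z,\Phi c),
\]
and every category with such a decomposition and gluing bimodule is equivalent to $\Cyl(\Phi)$. If $\sC$ and $\sD$ are proper, or smooth and proper, then so is $\Cyl(\Phi)$. A functor out of $\Cyl(\Phi)$ amounts to functors $f$ on $\sC$ and $g$ on $\sD$ and a map of gluing bimodules. By the Yoneda lemma, the last datum is a natural transformation $g\Phi\to f$.

\begin{lem}\label{lem:quot}
Let $\sC_0\subseteq\sC$ and $\sD_0\subseteq\sD$ be thick subcategories with $\Phi(\sC_0)\subseteq\sD_0$. Then
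\[
\Cyl(\Phi)/\langle\sD_0,\sC_0\rangle\cong\Cyl(\sC/\sC_0\to\sD/\sD_0).
\]
\end{lem}

\begin{proof}
Functors out of either side are triples $(f,g,g\Phi\to f)$ with $f(\sC_0)=0$ and $g(\sD_0)=0$.
\end{proof}

For $M\in\sD$, the \emph{one-point extension} $\sD[M]$ is the cylinder of $-\otimes M\colon\Db(k)\to\sD$. Thus $\sD[M]=\langle\sD,P\rangle$, where $P$ is exceptional and $\RHom(z,P)=\RHom(z,M)$ for $z\in\sD$. Conversely, if $\sD$ is smooth and proper, every proper category $\langle\sD,P\rangle$ with $P$ exceptional has this form, because $\RHom(-,P)$ is representable on $\sD$.

\begin{dfn}
For smooth and proper categories, we write $\sU\preceq\sT$ if $\sU$ is embedded in $\sT$ as a component of a semi-orthogonal decomposition whose other components have full exceptional sequences.
\end{dfn}

This relation is transitive. By mutation, it holds whenever $\sU$ is generated by some components of a semi-orthogonal decomposition of $\sT$ and the remaining components have full exceptional sequences. Hence $\sU\preceq\sT$ implies
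\begin{equation}\label{eq:prec}
\sU[M]\preceq\sT[M]\qquad\text{and}\qquad\Cyl(\Phi|_{\sU})\preceq\Cyl(\Phi)
\end{equation}
for $M\in\sU$ and for any functor $\Phi$ from $\sT$ to a smooth and proper category.

\subsection{Dg categories with radical square zero}

The case $n=1$ of the next lemma is a variant of the simplicity of the category generated by a bouquet sphere-like object \cite[Proposition 2.15]{HKO}. We make no assumption on degrees or dimensions.

\begin{lem}\label{lem:rad}
Let $\sfC$ be a dg category with $n$ objects whose morphisms are the direct sum of the span of the identities and a dg ideal $J$ with $J^2=0$. Assume that the identities are non-zero. Then $n\in\LS(\Perf\sfC)$.
\end{lem}

\begin{proof}
Let $n=1$. Then $\sfC=k\oplus J$ is a commutative dg algebra, so localizing subcategories of its derived category are tensor ideals. The module $\sfC$ is an extension of $k$ by a direct sum of shifts of $k$. Hence, for a perfect module $M\neq0$, the module $M\Lot_{\sfC}k$ is a non-zero sum of shifts of $k$. The localizing subcategory generated by $M$ therefore contains $k$, and then $\sfC$. By compactness $\sfC\in\lbr M\rbr$, so $\Perf\sfC$ is simple.

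In general, the first object generates a simple subcategory. The quotient by it is obtained by freely adjoining an endomorphism $\epsilon$ of this object with $d\epsilon=\id$ \cite{Dr}. The new morphisms between the other objects are spanned by words $w\epsilon c_1\epsilon\cdots c_s\epsilon w'$ with $s\geq0$ and $w,w'\in J$. Together with $J$ they span a dg ideal of square zero complementary to the identities. We conclude by induction and \eqref{eq:add}.
\end{proof}

\subsection{Identifying two objects}

Let $\sfC$ be a dg category with two objects $x_1,x_2$. Let $\overline{\sfC}$ be the dg algebra generated by the morphism complexes of $\sfC$, subject to the composition law of $\sfC$ and to $\id_{x_1}=\id_{x_2}=1$. The following is a form of the localization sequences for generalized free products of Waldhausen \cite{Wa} and Land--Tamme \cite{LT}. The appearance of square-zero extensions in such sequences is explained in \cite{LT}.

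\begin{prop}\label{prop:identify}
Assume that $x_1$ and $x_2$ are non-zero in $\sD=\Perf\sfC$. Then $\sD[x_1\oplus x_2]$ has a thick subcategory $\sK$ with
\[
2\in\LS(\sK)\qquad\text{and}\qquad\sD[x_1\oplus x_2]/\sK\cong\Perf\overline{\sfC}.
\]
On $\sD$, the quotient functor is induced by $\sfC\to\overline{\sfC}$.
\end{prop}

\begin{proof}
Put $K_j=(k,x_j,\pr_j)$ for $j=1,2$, and $\sK=\lbr K_1,K_2\rbr$. These two objects are the cones of the canonical morphisms $x_2\to P$ and $x_1\to P$. By \eqref{eq:hom}, a morphism $K_i\to K_j$ is a triple $(\lambda,f,h)$ with $\lambda\in k$, $f\colon x_i\to x_j$ and a homotopy $h\colon x_1\oplus x_2\to x_j$. Composition is given by
\[
(\lambda',f',h')(\lambda,f,h)=(\lambda'\lambda,\,f'f,\,\lambda h'\pm f'h).
\]
On cohomology, the map $(\lambda,f)\mapsto\lambda\pr_j-f\pr_i$ is injective if $i\neq j$, since $x_j\neq0$. If $i=j$, its kernel is spanned by $(1,\id)$. Hence the cohomology of the morphism complexes between $K_1$ and $K_2$ has a basis represented by the two identities and by cocycles of the form $(0,0,h)$. Any two of the latter compose to zero. These representatives span a quasi-equivalent dg subcategory to which Lemma \ref{lem:rad} applies, so $2\in\LS(\sK)$.

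A functor out of $\sD[x_1\oplus x_2]$ consists of a functor $g$ on $\sfC$ and a diagram $g(x_1)\to y\leftarrow g(x_2)$. It kills $\sK$ exactly when both arrows are invertible. So the quotient is the perfect derived category of the homotopy pushout of $\sfC\leftarrow k\sqcup k\to\mathsf I$, where $\mathsf I$ is the linearization of the contractible groupoid with two objects.

Regard dg categories with two objects as dg rings over $k^2$. The ordinary pushout is then the free product over $k^2$. Its filtration by word length has as graded pieces the alternating tensor products over $k^2$ of $\sfC/k^2$ and $\mathsf I/k^2$. As $k^2$ is semi-simple, replacing $\sfC$ and $\mathsf I$ by semi-free resolutions changes the free product only by a quasi-isomorphism. Thus the ordinary pushout is the homotopy pushout. Its two objects are isomorphic and have endomorphism algebra $\overline{\sfC}$.
\end{proof}

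\section{Short composition series}

\subsection{Toeplitz algebras}

Let $A$ be a dg algebra, and let $H$ be a left dg $A$-module with zero differential which is finite-dimensional in each degree. The \emph{Toeplitz algebra} $\sfT(A,H)$ is the dg algebra generated over $A$ by $H$ and $H^\vee$, subject to
\[
a\cdot h=ah,\qquad\xi\cdot a=\xi a,\qquad\xi\cdot h=\xi(h)\qquad(a\in A,\ h\in H,\ \xi\in H^\vee).
\]
This is the dg version of the algebra in \cite{Kum}; for ordinary rings see \cite{CO}. Each relation shortens a word, and the overlaps $aa'h$, $\xi aa'$ and $\xi ah$ are resolved by the module axioms. By the diamond lemma \cite{Be}, multiplication is an isomorphism
\begin{equation}\label{eq:normal}
k\langle H\rangle\otimes A\otimes k\langle H^\vee\rangle\xrightarrow{\ \sim\ }\sfT(A,H).
\end{equation}

Let $\sfC(A,H)$ be the dg category with two objects $g,e$ and
\[
\End(g)=A\oplus(H\otimes H^\vee),\quad\Hom(e,g)=H,\quad\Hom(g,e)=H^\vee,\quad\End(e)=k.
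\]
Here $H\otimes H^\vee$ is an ideal of $\End(g)$, and composition is given by the $A$-actions and by $h\circ\xi=h\otimes\xi$ and $\xi\circ h=\xi(h)$. Comparing presentations, we see that
\begin{equation}\label{eq:bar}
\overline{\sfC(A,H)}=\sfT(A,H).
\end{equation}

From now on $u$ is a variable of degree $-2$.

\begin{thm}\label{thm:toeplitz}
Let $A$ be a dg algebra with finite-dimensional cohomology. Let $V\neq0$ be a finite-dimensional left dg $A$-module with zero differential, concentrated in negative degrees. Put
\[
Q=\sfT(A,V\otimes k[u]),\qquad\sN=\{N\in\Perf A\mid N\Lot_AV=0\}.
\]
Then $-\Lot_AQ$ is fully faithful on $\sN$, and its image is the largest thick subcategory of $\Perf Q$ different from $\Perf Q$. In particular, $\Perf Q$ is simple if $\sN=0$.
\end{thm}

\begin{proof}
Write $H=V\otimes k[u]$.

\emph{Step 1: full faithfulness.} Let $N,N'\in\sN$. Since $N\Lot_AH=0$, the decomposition \eqref{eq:normal} gives
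\[
N\Lot_AQ\cong N\oplus\bigoplus_{s\geq1}N\otimes_k(H^\vee)^{\otimes s}
\]
as $A$-modules. The second summand is a direct sum of shifts of $V^\vee$, and $\RHom_A(N',V^\vee)=(N'\Lot_AV)^\vee=0$. By adjunction the functor is fully faithful on $\sN$. Its image is thick because $\sN$ is idempotent complete. It does not contain $Q$, since $\sN$ is proper and $H^*(Q)$ is infinite-dimensional.

It remains to show that every $C\in\Perf Q$ either generates $\Perf Q$ or lies in this image. Replacing $C$ by $C\oplus C[1]$, we may assume that $C$ is a finite twisted complex of free modules \cite[Lemma 2.2]{Th}. Put
\[
H_n=\bigoplus_{0\leq j<n}Vu^j,\qquad Q_n=\sfT(A,H_n).
\]
By \eqref{eq:normal}, $Q$ is the increasing union of the dg subalgebras $Q_n$. So $C=C_n\otimes_{Q_n}Q$ for some $n\geq1$ and some finite twisted complex $C_n$ of free $Q_n$-modules. Consider the subspaces
\[
F=k\langle H_n\rangle\cdot Vu^n,\qquad F'=(Vu^n)^\vee\cdot k\langle H_n^\vee\rangle
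\]
of $Q$. They are a left and a right $Q_n$-submodule, respectively, with zero differential. They are finite-dimensional in each degree, because $H_n$ is finite-dimensional and lies in negative degrees. Multiplication in $Q$ maps $F'\otimes F$ to $k$ and identifies $F'$ with $F^\vee$ as a $Q_n$-module.

\emph{Step 2: if $C_n\otimes_{Q_n}F$ is not acyclic, then $C$ generates.} Choose a homogeneous cocycle $x\in C_n\otimes_{Q_n}F$ and a closed functional $\varphi$ with $\varphi(x)=1$. By adjunction, $\varphi$ is a closed $Q_n$-linear map $C_n\to F^\vee=F'\subset Q$. Its $Q$-linear extension $C\to Q$ sends the image of $x$ in $C$ to $1$. Hence a shift of $Q$ is a direct summand of $C$.

From now on we assume that $C_n\otimes_{Q_n}F$ is acyclic. Let $\{h_i\}$ be a homogeneous basis of $H_n$, with dual basis $\{h_i^*\}$, and put
\[
p=1-\sum_ih_ih_i^*\in Q_n,\qquad L_n=Q_n/Q_npQ_n.
\]
Then $p$ is a closed idempotent with $pH_n=0=H_n^\vee p$. Consequently $pa(1-p)=0=(1-p)ap$ for $a\in A$, so $p$ commutes with $A$.

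\emph{Step 3: twisted complexes over $L_n$ are free.} In $L_n$ we have $a=\sum_i(ah_i)h_i^*$ for $a\in A$. Hence $L_n$ has zero differential and is spanned by the elements $\alpha\beta^*$, where $\alpha,\beta$ are words in the $h_i$ and $*$ reverses words. We now use the argument behind the graded regularity of Leavitt algebras, cf.\ \cite{Haz}.

Call the negative of the degree the \emph{weight}, so that each $h_i$ has positive weight. For $m\geq1$, let $W_m$ be the finite set of words of weight at least $m$ whose proper initial segments all have weight less than $m$. In $L_n$ we have
\[
\mu^*\nu=\delta_{\mu\nu}\quad(\mu,\nu\in W_m),\qquad\sum_{\mu\in W_m}\mu\mu^*=1.
\]
So a graded free module with a finite basis $\{b_j\}$ of weights $w_j$ also has the basis $\{b_j\mu\mid\mu\in W_{m-w_j}\}$ for $m\gg0$. Suppose that $\alpha\beta^*$ has weight $w$, that $m$ exceeds the weight of $\beta$, and that $\mu\in W_m$. Then $\alpha\beta^*\mu$ is zero unless $\mu=\beta\mu'$, in which case it equals $\alpha\mu'\in W_{m+w}$.

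It follows that any degree zero map between finite graded free $L_n$-modules has a matrix with entries in $k$ in the new bases, for $m\gg0$. Its cone is therefore homotopy equivalent to a graded free module with zero differential. By induction on the number of terms of a twisted complex,
\[
C_n\otimes_{Q_n}L_n\simeq U\otimes_kL_n
\]
for a finite-dimensional graded vector space $U$.

\emph{Step 4: $U=0$.} Let $D$ be the quotient of the graded algebra $\Hom_k(F,F)$ by the ideal $F\otimes F^\vee$ of operators of finite rank. It is non-zero since $\dim F=\infty$. The idempotent $p$ acts on $F$ as the projection onto $Vu^n$, so $Q_n\to D$ factors through $L_n$. The complexes
\[
C_n\otimes_{Q_n}\Hom_k(F,F)=\Hom_k(F,C_n\otimes_{Q_n}F)\qquad\text{and}\qquad C_n\otimes_{Q_n}F\otimes F^\vee
\]
are acyclic. Hence so is $C_n\otimes_{Q_n}D\simeq U\otimes D$, and $U=0$.

\emph{Step 5: $C$ comes from $\sN$.} The ideal $Q_npQ_n$ is the image of the map
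\[
k\langle H_n\rangle\otimes A\otimes k\langle H_n^\vee\rangle\to Q_n,\qquad\mu\otimes a\otimes\nu\mapsto\mu ap\nu.
\]
This map is injective by \eqref{eq:normal}, since $\mu ap\nu$ differs from $\mu a\nu$ by terms of higher tensor degree. Thus $pQ_np\cong A$, the $A$-module $Q_np\cong k\langle H_n\rangle\otimes A$ is free, and $Q_npQ_n\cong Q_np\Lot_ApQ_n$. Since $C_n\otimes_{Q_n}L_n$ is acyclic, we get
\[
C_n\cong N\Lot_ApQ_n,\qquad N=C_np.
\]
The functor $-\Lot_ApQ_n$ is fully faithful on unbounded derived categories and preserves direct sums, so $N$ is perfect. As $F\cong Q_np\otimes_AVu^n$, our assumption says that $N\in\sN$. Finally, $(1-p)Q_n\cong H_n\otimes_kQ_n$ is killed by $N\Lot_A-$. Hence $C_n\cong N\Lot_AQ_n$ and $C\cong N\Lot_AQ$.
\end{proof}

\subsection{Adding seven exceptional objects}\label{sec:seven}

We begin with the smallest Toeplitz algebra,
\[
R=\sfT(k,ku)=k\langle u,u^*\rangle/(u^*u-1).
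\]
For $p=1-uu^*$ we have
\[
pRp=k,\qquad Rp=k[u]p,\qquad RpR\cong Rp\otimes pR,\qquad L:=R/RpR=k[u^{\pm1}].
\]
So $q=-\Lot_RL\colon\Perf R\to\Perf L$ is the quotient by the simple subcategory $\lbr pR\rbr$. The category $\Perf L$ is also simple, because $L$ is a graded field.

In $\Perf\sfC(k,ku)$, the object $g$ splits as $e[2]\oplus b_0$, where $e$ and $b_0$ are orthogonal exceptional objects. Hence
\[
\sB=(\Perf\sfC(k,ku))[g\oplus e]
\]
is a proper category with a full exceptional sequence of length three. Write $b\in\sB$ for the object $g$. By Proposition \ref{prop:identify} and \eqref{eq:bar}, there is a thick subcategory $\sK\subset\sB$ with quotient $\Perf R$, such that $b\mapsto R$ and $b_0\mapsto pR$. With $\sK'=\lbr\sK,b_0\rbr$ we have
\begin{equation}\label{eq:B}
\sB/\sK\cong\Perf R,\qquad\sB/\sK'\cong\Perf L,\qquad2\in\LS(\sK),\qquad3\in\LS(\sK').
\end{equation}

\begin{dfn}\label{dfn:T}
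Let $\sA$ be a proper category with a chosen split generator $G$, and let $\omega\colon\sA\to\Db(k)$ be a functor. Let $\sT_0$ be the category of diagrams
\[
\omega(a)\otimes b\longrightarrow z\longleftarrow y\qquad(a\in\sA,\ y,z\in\sB),
\]
that is, the cylinder of the functor $\sA\times\sB\to\sB$, $(a,y)\mapsto(\omega(a)\otimes b)\oplus y$. Let $\widehat G\in\sT_0$ be the diagram with $a=G$ in which both arrows are identities, and let $\widehat b_0$ be the diagram with $a=0$, $z=0$ and $y=b_0$. We put
\[
\sT(\sA,\omega)=\sT_0[\widehat G\oplus\widehat b_0]=\langle\sB,\sB,\sA,P\rangle.
\]
\end{dfn}

\begin{thm}\label{thm:main}
Assume that $H^*(\omega(G))$ is non-zero and concentrated in negative degrees. Then
\[
10+\LS(\ker\omega)\subseteq\LS(\sT(\sA,\omega)).
\]
\end{thm}

\begin{proof}
Let $A$ be a cofibrant model of $\RHom(G,G)$, and put $V=H^*(\omega(G))$. By cofibrancy, the action of $A$ on $\omega(G)$ is represented by a homomorphism of dg algebras $\rho\colon A\to\End_k(V)$. So we may assume that $\sA=\Perf A$, $G=A$ and $\omega=-\Lot_AV$. Put $H=V\otimes k[u]$.

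Let $\sU_1\subset\sT_0$ consist of the diagrams with $a=0$, $y\in\sK$ and $z\in\sK'$, and let $\sU_2=\lbr\sU_1,\widehat G,\widehat b_0\rbr$. We examine the chain $\sU_1\subset\sU_2\subset\sT_0$.

\emph{The bottom.} Since $\sU_1=\langle\sK',\sK\rangle$, we have $5\in\LS(\sU_1)$ by \eqref{eq:B}.

\emph{The middle.} By Lemma \ref{lem:quot}, $\sT_0/\sU_1$ is the category of diagrams
\[
\omega(a)\otimes L\longrightarrow z\longleftarrow q(y)\qquad(a\in\sA,\ y\in\Perf R,\ z\in\Perf L).
\]
Those with two invertible arrows form the homotopy fibre product of $\sA$ and $\Perf R$ over $\Perf L$. The images of $\widehat G$ and $\widehat b_0$ lie in it; they are the pairs $(A,V\otimes R)$ and $(0,pR)$. Reduction modulo $RpR$ maps the morphisms between $V\otimes R$ and $pR$ onto those between $V\otimes L$ and $0$. So the dg subcategory on our two objects is computed by the ordinary fibre product. This gives
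\begin{gather*}
\End(\widehat b_0)=k,\qquad\Hom(\widehat b_0,\widehat G)=V\otimes Rp=H,\qquad\Hom(\widehat G,\widehat b_0)=V^\vee\otimes pR=H^\vee,\\
\End(\widehat G)=\{(a,\rho(a)\otimes1+\kappa)\mid a\in A,\ \kappa\in\End_k(V)\otimes RpR\}=A\oplus(H\otimes H^\vee),
\end{gather*}
with the composition law of $\sfC(A,H)$. Hence
\begin{equation}\label{eq:middle}
\sU_2/\sU_1\cong\Perf\sfC(A,H),\qquad\widehat G\mapsto g,\quad\widehat b_0\mapsto e.
\end{equation}

\emph{The top.} We have $\lbr\sU_1,\widehat b_0\rbr=\langle\sK',\sK'\rangle$. By Lemma \ref{lem:quot}, the quotient of $\sT_0$ by this subcategory is the category of diagrams
\[
\omega(a)\otimes L\xrightarrow{\ \alpha\ }z\xleftarrow{\ \beta\ }y\qquad(a\in\sA,\ y,z\in\Perf L).
\]
The diagrams with $\alpha$ and $\beta$ invertible form a copy of $\sA$, which is generated by $\widehat G$ and so corresponds to $\sU_2$. By \eqref{eq:hom}, the functor $\cone(\alpha)$ to $\Perf L$ has the fully faithful right adjoint $z\mapsto(0\to z\xleftarrow{\id}z)$. On its kernel, the functor $\fib(\beta)$ has the fully faithful left adjoint $y\mapsto(0\to0\leftarrow y)$. So both are quotient functors onto the simple category $\Perf L$, and $2\in\LS(\sT_0/\sU_2)$.

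\emph{Adding $P$.} Put $M=\widehat G\oplus\widehat b_0$ and consider the chain
\[
0\subset\sU_1\subset\sU_2[M]\subset\sT_0[M]=\sT(\sA,\omega).
\]
By Lemma \ref{lem:quot}, its subquotients are $\sU_1$, $(\sU_2/\sU_1)[M]$ and $\sT_0/\sU_2$. By \eqref{eq:middle}, Proposition \ref{prop:identify} and \eqref{eq:bar}, the second one is an extension of $\Perf\sfT(A,H)$ by a category with a composition series of length $2$. If $m\in\LS(\ker\omega)$, then $m+1\in\LS(\Perf\sfT(A,H))$ by Theorem \ref{thm:toeplitz}. Altogether we obtain a composition series of length
\[
5+2+(m+1)+2=m+10.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:ten}
Let $\sA\neq0$ be a proper category with a split generator. There is a proper category $\sT=\langle E_1,\dots,E_6,\sA,E_7\rangle$, with all $E_i$ exceptional, such that $10\in\LS(\sT)$. If $\sA$ is smooth, so is $\sT$.
\end{cor}

\begin{proof}
Take $\sT=\sT(\sA,\omega)$ with $\omega=\RHom(G,-)[d]$ and $d\gg0$. Then $\ker\omega=0$, and Theorem \ref{thm:main} applies.
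\end{proof}

\section{Long composition series}

In this section $k$ has characteristic zero. We construct functors $\omega_n$ whose kernels have composition series of length $n$, and one category which has all the $\sT(\sA,\omega_n)$ as quotients.

\subsection{A family of functors}

Consider the quiver with vertices $0,1,2$ in which the spaces of arrows $0\to1$ and $1\to2$ are both $\mathfrak{sl}_2\oplus kt$. Impose the relations
\[
vt=tv,\qquad vw-wv=t[v,w]\qquad(v,w\in\mathfrak{sl}_2).
\]
Let $\sA$ be the bounded derived category of finite-dimensional representations $M=(M_0\to M_1\to M_2)$, and let $G$ be the sum of the three indecomposable projectives. These projectives form a full exceptional sequence, and the global dimension is at most two.

The representations in which both arrows $t$ are invertible form a subcategory closed under extensions. Identifying $M_0$, $M_1$ and $M_2$ by $t$, we see that it is the category of finite-dimensional $\mathfrak{sl}_2$-modules. Let $h\in\mathfrak{sl}_2$ be the standard Cartan element, and let $N_j$ be the simple module of highest weight $j$.

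\begin{lem}\label{lem:sl2}
For $n\geq0$, the category $\sN_n=\lbr N_0,\dots,N_{n-1}\rbr\subset\sA$ has a composition series of length $n$.
\end{lem}

\begin{proof}
We have $\dim\Hom(N_i,N_j)=\delta_{ij}$, and $\Ext^1_{\sA}(N_i,N_j)=0$ by complete reducibility. So the $\Ext$-algebra is spanned by the identities and by classes of degree $2$. In a strictly unital minimal $A_\infty$-model, a product of $s\geq2$ such classes has degree $s+2$ and therefore vanishes. Thus Lemma \ref{lem:rad} applies.
\end{proof}

Let $W=\bP^1\times\bP^1$, with coordinates $([x_0:x_1],[y_0:y_1])$, and put $x=x_1/x_0$. Let $\Delta$ be the diagonal, and let $\Delta'$ be the graph of $[x_0:x_1]\mapsto[x_0+x_1:x_1]$. Their intersection is $Z=\operatorname{Spec}k[x]/(x^2)$, supported at a point $o$. For a representation $M$ and $c\in\{0,1\}$, let $\Omega_c(M)$ be the cone of
\[
M_0\otimes(\cO_\Delta\oplus\cO_{\Delta'})\to M_1\otimes\cO_Z,\qquad(f,f')\mapsto\bigl(t+x(h-ct)\bigr)f|_Z-tf'|_Z.
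\]
Put
\[
\Omega(M)=\Bigl(\cone(M_0\oplus M_1\xrightarrow{t\oplus t}M_1\oplus M_2)\otimes\cO_o\ \oplus\ \Omega_0(M)\ \oplus\ \Omega_1(M)\Bigr)[1].
\]
This extends termwise to a functor $\Omega\colon\sA\to\Db(W)$. For $n\geq0$, set
\[
\gamma_n=\RHom(\cO(-n,n),-)\colon\Db(W)\to\Db(k),\qquad\omega_n=\gamma_n\circ\Omega.
\]

\begin{lem}\label{lem:kernel}
We have $\ker\omega_n=\sN_n$, and $H^*(\omega_n(G))$ is non-zero and concentrated in negative degrees.
\end{lem}

\begin{proof}
The line bundle $\cO(n,-n)$ is trivialized on $\Delta$ by $\sigma=x_0^ny_0^{-n}$, and on $\Delta'$ by $(1+x)^n\sigma$. These sections restrict to $\sigma$ and $(1+nx)\sigma$ on $Z$. So $\gamma_n\Omega_c(M)$ is the cone of
\[
M_0\oplus M_0\to M_1\oplus xM_1,\qquad(m,m')\mapsto t(m-m')+x\bigl((h-ct)m-ntm'\bigr).
\]
In particular, $\omega_n[-1]$ is the cone of a natural transformation between exact functors on representations. Hence $\omega_n$ kills a complex if and only if it kills all its cohomology objects, and it sends representations to complexes in degrees $-2$ and $-1$.

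A representation is killed exactly when it is an $\mathfrak{sl}_2$-module on which $h-n$ and $h-n-1$ are invertible. The module $N_j$ has one of the weights $n$, $n+1$ exactly when $j\geq n$. This proves $\ker\omega_n=\sN_n$. Since $t$ is not invertible on $G$, we have $\omega_n(G)\neq0$.
\end{proof}

\subsection{Infinite ultimate length}

\begin{thm}\label{thm:long}
There is a proper category $\sT_\infty$, defined over $\bQ$, which has a full exceptional sequence of length $28$ and a composition series of every length $l\geq28$.
\end{thm}

\begin{proof}
We repeat Definition \ref{dfn:T} with coefficients in $\Db(W)$. Take the category of diagrams
\[
\Omega(a)\boxtimes b\longrightarrow z\longleftarrow y\qquad(a\in\sA,\ y,z\in\Db(W)\otimes\sB).
\]
Let $\sT_\infty$ be its one-point extension by the sum of two diagrams: the one with $a=G$ and identity arrows, and the one with $a=0$, $z=0$ and $y=\cO_o\boxtimes b_0$. All data are defined over $\bQ$, and $\sT_\infty$ has a full exceptional sequence of length $12+12+3+1=28$.

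The functor $\gamma_n$ is the quotient by $\cO(-n,n)^\perp$, which is generated by an exceptional sequence of three line bundles. So $\gamma_n\otimes\id\colon\Db(W)\otimes\sB\to\sB$ is the quotient by a subcategory with a full exceptional sequence of length $9$. Apply it to $y$ and $z$. Since $\gamma_n(\cO_o)=k$, Lemma \ref{lem:quot} shows that $\sT(\sA,\omega_n)$ is the quotient of $\sT_\infty$ by a subcategory with a full exceptional sequence of length $18$. By Theorem \ref{thm:main} and Lemmas \ref{lem:sl2} and \ref{lem:kernel}, we obtain $18+10+n\in\LS(\sT_\infty)$ for all $n\geq0$.
\end{proof}

\section{Derived categories of projective varieties}

We use Orlov's semi-orthogonal decompositions of projective bundles and blow-ups \cite{Or1} throughout this section.

\subsection{Powers of rational surfaces}

Assume that $\operatorname{char}k=0$, and let $S$ be the blow-up of $\bP^2$ at a non-empty finite set of $k$-points. Orlov \cite{Or2} embedded every proper category with a full exceptional sequence into the derived category of a tower of projective bundles. We need a version for powers of $S$, which we obtain from finite posets.

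For a finite poset $I$, let $\Db(I)$ be the bounded derived category of contravariant functors from $I$ to finite-dimensional $\bQ$-vector spaces. The representable functors $P_i$ form a full strong exceptional sequence, with $\Hom(P_j,P_i)=\bQ$ if $j\leq i$ and $0$ otherwise. By an \emph{$I$-complex} we mean a finite simplicial complex $K$ with non-empty subcomplexes $K_i$ ($i\in I$) such that $K_i\subseteq K_j$ for $j\leq i$. The augmented simplicial chain complexes $\widetilde C_*(K_i;\bQ)$ define an object $\widetilde C(K)\in\Db(I)$.

\begin{lem}\label{lem:complex}
Every object of $\Db(I)$ is isomorphic to a shift of $\widetilde C(K)$ for some $I$-complex $K$.
\end{lem}

\begin{proof}
The zero object is given by a point. Every object is built from zero by finitely many cones of morphisms out of shifts of the $P_i$. So it suffices to treat the cone of a morphism $P_i[d]\to\widetilde C(K)$, that is, of a class $\eta\in\widetilde H_d(K_i;\bQ)$.

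Suspending $K$ and all the $K_j$ shifts $\widetilde C(K)$ by one. By Serre's theorem, rational stable homotopy agrees with rational homology. Hence, after enough suspensions and after multiplying $\eta$ by a non-zero integer, $\eta$ is represented by a simplicial map $f$ from a triangulated sphere to $K_i$. Attach the simplicial mapping cone of $f$ \cite[Section 2.C]{Hat} to $K$ along $K_i$, and include it in $K_j$ exactly when $j\leq i$. The resulting $I$-complex $K'$ satisfies $\widetilde C(K')/\widetilde C(K)\cong P_i[d+1]$, with connecting morphism $\eta$. So $\widetilde C(K')\cong\cone(\eta)$.
\end{proof}

\begin{prop}\label{prop:universal}
Let $\sT$ be a proper category over $\bQ$ with a full exceptional sequence. Then $\sT\otimes_{\bQ}k\preceq\Db(S^n)$ for some $n$.
\end{prop}

\begin{proof}
We first show that $\sT\preceq\Db(I)$ for some finite poset $I$. The category $\sT$ is an iterated one-point extension. By \eqref{eq:prec} and Lemma \ref{lem:complex}, it suffices to find, for an $I$-complex $K$, a poset $I'$ with $\Db(I)[\widetilde C(K)]\preceq\Db(I')$.

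Let $I'$ be the disjoint union of $I$ and the set of simplices of $K$, including the empty one. Order the simplices by reverse inclusion, and put $i<\sigma$ if $\sigma\in K_i$. Let $E\in\Db(I')$ be the complex $\bigoplus_\sigma P_\sigma[\dim\sigma]$ with the simplicial boundary as differential. For $\sigma\neq\emptyset$, the complex $\RHom(P_\sigma,E)$ is the augmented chain complex of the simplex $\sigma$, so it is acyclic. Thus $E$ is a shift of the left mutation of $P_\emptyset$ through the other $P_\sigma$, and
\[
\Db(I')=\bigl\langle\Db(I),\,E,\,\lbr P_\sigma\mid\sigma\neq\emptyset\rbr\bigr\rangle.
\]
Since $\RHom(P_i,E)=\widetilde C_*(K_i;\bQ)$ functorially in $i\in I$, we have $\langle\Db(I),E\rangle\cong\Db(I)[\widetilde C(K)]$, as required.

Next, $i\mapsto\{j\mid j\leq i\}$ makes $I$ a full subposet of a Boolean lattice $\{0<1\}^n$. Hence $\Db(I)$ is generated by part of the full exceptional sequence of $\Db(\{0<1\})^{\otimes n}$. Finally, for an exceptional curve $C\subset S$, the objects $\cO_C(-1),\cO_S$ belong to a full exceptional sequence and satisfy $\RHom(\cO_C(-1),\cO_S)=k[-1]$. So they generate $\Db(\{0<1\})\otimes_{\bQ}k$. Taking external products, we obtain
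\[
\sT\otimes_{\bQ}k\ \preceq\ \Db(I)\otimes_{\bQ}k\ \preceq\ \Db(\{0<1\})^{\otimes n}\otimes_{\bQ}k\ \preceq\ \Db(S^n).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:powers}
Put $r=\rk K_0(\Db(S))$, and let $\varepsilon>0$. For all sufficiently large $n$, the set $\LS(\Db(S^n))$ contains every integer $l\geq\varepsilon r^n$.
\end{thm}

\begin{proof}
Let $\sT$ be the product of $\sT_\infty$ and the category attached to $\Db(k^m)$ in Corollary \ref{cor:ten}. It is defined over $\bQ$, it has a full exceptional sequence of length $\rho=m+35$, and $\LS(\sT)$ contains every integer $l\geq38$. Choose $m$ with $38/\rho<\varepsilon/2$. By Proposition \ref{prop:universal}, there is $n_0$ such that $\Db(S^{n_0})$ decomposes into one copy of $\sT$ and $\theta r^{n_0}$ exceptional objects, where $\theta=1-\rho/r^{n_0}<1$.

We claim that for $j\geq1$ and $n\geq jn_0$, the category $\Db(S^n)$ decomposes into copies of $\sT$ and $\theta^jr^n$ exceptional objects. Given such a decomposition, tensoring with $\Db(S)$ and using a full exceptional sequence replaces each component by $r$ copies of itself. This passes from $(j,n)$ to $(j,n+1)$. If we tensor with $\Db(S^{n_0})$ instead, each copy of $\sT$ again gives copies of $\sT$. Each exceptional object gives a copy of $\Db(S^{n_0})$, which we split into $\sT$ and $\theta r^{n_0}$ exceptional objects. This passes from $(j,n)$ to $(j+1,n+n_0)$ and proves the claim.

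The number of copies of $\sT$ is at least $1$ and at most $r^n/\rho$. By \eqref{eq:add}, $\LS(\Db(S^n))$ contains every integer $l\geq(38/\rho+\theta^j)r^n$. It remains to choose $j$ with $\theta^j<\varepsilon/2$.
\end{proof}

\begin{rem}
For $k$ algebraically closed, the JD property already fails for $S^4$. In the proof of Proposition \ref{prop:universal}, let $I$ be a point and let $K$ be the disjoint union of a vertex and the boundary of a triangle. Then $I'$ is a full subposet of $\{0<1\}^4$. Moreover $\Db(I)[\widetilde C(K)]$ is the graded Kronecker category whose two arrows differ in degree by one, and its length spectrum over $k$ contains $2$ and $3$ by \cite[Proposition 4.4]{HKO}.
\end{rem}

\subsection{Varieties of finite length}

Now $k$ is arbitrary. Let $i\colon X\hookrightarrow\bP^N$ be a smooth projective variety, with $N\geq1$. Orlov's gluing theorem \cite{Or2} embeds $\sT(\Db(X),\omega)$ into the derived category of a variety, but gives no control over the length of the complement. We will arrange that every copy of $\Db(X)$ which appears lies in its own copy of $\sT(\Db(X),\omega)$.

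\begin{lem}\label{lem:lift}
There are a proper category $\sE$ with a full exceptional sequence and a functor $\Psi\colon\sE\to\Db(\bP^N)$ such that $10\in\LS(\Cyl(i^*\Psi))$.
\end{lem}

\begin{proof}
Put $G_0=\bigoplus_{j=0}^N\cO(j)$ and $G_1=G_0(-m)[-1]$. For $m\gg0$, the map
\begin{equation}\label{eq:surj}
\Ext^*(G_1,G_0)\to\Ext^*(i^*G_1,i^*G_0)
\end{equation}
is surjective and its target is concentrated in degree $-1$. Both $G=i^*G_0$ and $i^*G_1$ are split generators of $\sA=\Db(X)$. So for $\omega=\RHom(i^*G_1,-)$, the category $\sT=\sT(\sA,\omega)$ has a composition series of length $10$.

Write $\sT=\langle\sE_0,\sA,P\rangle$, where $\sE_0$ consists of the diagrams $w=(0\to z\leftarrow y)$ with $a=0$. By \eqref{eq:hom}, for $a\in\sA$ we have
\[
\RHom(w,a)=\RHom\bigl(\lambda(w)\otimes i^*G_1,a\bigr),\qquad\lambda(w)=\RHom(\cone(y\to z),b)^\vee.
\]
So the right mutation of $w$ through $\sA$ is $w^\dagger=\fib(w\to\lambda(w)\otimes i^*G_1)$. We obtain $\sT=\langle\sA,\sE\rangle$, where $\sE=\langle\sE_0^\dagger,P\rangle$ has a full exceptional sequence and
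\[
\RHom(a,w^\dagger)=\RHom\bigl(a,\lambda(w)\otimes i^*G_1[-1]\bigr),\qquad\RHom(a,P)=\RHom(a,i^*G_0).
\]
Thus $\sT=\Cyl(\Psi')$, where $\Psi'\colon\sE\to\sA$ is the restriction of the right adjoint of $\sA\hookrightarrow\sT$. We have $\sE\cong\sE_0[w_0]$ for some $w_0\in\sE_0$. So $\Psi'$ is determined by the functor $\lambda(-)\otimes i^*G_1[-1]$ on $\sE_0$, the object $i^*G_0$, and a morphism
\[
\lambda(w_0)\otimes i^*G_1[-1]\to i^*G_0.
\]
The first two data lift to $\Db(\bP^N)$ by their form, and the third lifts because \eqref{eq:surj} is surjective. Hence $\Psi'\cong i^*\Psi$ for some $\Psi$.
\end{proof}

The next lemma adapts the method of \cite{Or2}.

\begin{lem}\label{lem:tower}
Let $\sE$ be a proper category with a full exceptional sequence, and let $\Psi\colon\sE\to\Db(\bP^N)$ be a functor. Then there are a tower of projective bundles $f\colon Z\to\bP^N$ and an embedding $\sE\preceq\Db(Z)$ with $f_*|_{\sE}\cong\Psi$.
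\end{lem}

\begin{proof}
It suffices to find an embedding $\Cyl(\Psi)\preceq\Db(Z)$ extending $f^*$, since then $f_*|_{\sE}\cong\Psi$ by adjunction. The category $\Cyl(\Psi)$ is an iterated one-point extension of $\Db(\bP^N)$. By \eqref{eq:prec}, we are reduced to the following claim: for a tower $Z\to\bP^N$ and $M\in\Db(Z)$, there are a tower $Z'\to Z$ and an embedding $\Db(Z)[M]\preceq\Db(Z')$ extending the pull-back.

After a shift, $M$ is a complex of vector bundles $M^0\to\cdots\to M^j$. If $j>0$, pull it back to $Z\times\bP^1$ and add $M^j\boxtimes\cO(-1)^{\oplus2}$ in degree $j-1$, mapping onto $M^j\boxtimes\cO$. The push-forward to $Z$ is still $M$. The last differential is now surjective, so the new complex is quasi-isomorphic to a complex of vector bundles in degrees $0,\dots,j-1$. Repeating this, we find a vector bundle $\mathcal V$ on some $Z_1=Z\times(\bP^1)^s$, $s\geq1$, with push-forward $M$. Adding copies of $\cO(-1,\dots,-1)$, we may assume that $\rk\mathcal V\geq2$.

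Let $Z'\to Z_1$ be the projective bundle on which $\cO(1)$ has push-forward $\mathcal V$. Then $\langle\Db(Z),\cO(1)\rangle\cong\Db(Z)[M]$. By the projective bundle formula, this subcategory is generated by part of a full exceptional sequence of $\Db(Z')$.
\end{proof}

Let $\pi\colon\widetilde B\to B$ be the blow-up of a smooth projective variety along a smooth subvariety $X'$ of codimension $c\geq2$. Let $\iota\colon E\to\widetilde B$ be the exceptional divisor, with projection $\tau\colon E\to X'$. The functor $\Theta=\iota_*\tau^*(-)\otimes\cO(E)$ is fully faithful. Denoting its image by $\sX$, we have
\begin{equation}\label{eq:blowup}
\Db(\widetilde B)=\bigl\langle\sX((c-2)E),\dots,\sX(E),\sX,\pi^*\Db(B)\bigr\rangle.
\end{equation}
The following mutations were used by Carocci and Tur\v{c}inovi\'c \cite{CT} to construct Lefschetz decompositions of blow-ups.

\begin{lem}\label{lem:blowup}
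Let $\Db(B)=\langle\sC_1,\dots,\sC_t\rangle$ be a semi-orthogonal decomposition.
\begin{itemize}
\item[(1)] The category $\langle\sX,\pi^*\sC_j\rangle$ is the cylinder of the restriction functor $\sC_j\to\Db(X')$.
\item[(2)] If $t\geq c-1$, then $\Db(\widetilde B)$ has a semi-orthogonal decomposition whose components are equivalent to these cylinders for $j<c$, and to $\sC_j$ for $j\geq c$.
\end{itemize}
\end{lem}

\begin{proof}
For $F\in\Db(B)$ there is a functorial triangle $\pi^*F\to\pi^*F(E)\to\Theta(F|_{X'})$. Since $\tau_*\cO_E(E)=0$, duality for $\iota$ gives
\[
\RHom(\Theta a,\pi^*F(E))=\RHom\bigl(\tau^*a,\tau^*(F|_{X'})\otimes\cO_E(E)[-1]\bigr)=0.
\]
Hence $\RHom(\Theta a[-1],\pi^*F)=\RHom(a,F|_{X'})$, which proves (1). It also follows that
\[
\langle\sX,\pi^*\sC_j\rangle=\langle\pi^*\sC_j(E),\sX\rangle.
\]
Using this identity and its twists, move $\pi^*\sC_j$ in \eqref{eq:blowup} to the left through $c-1-j$ twists of $\sX$, successively for $j=1,\dots,c-1$. The resulting components are $\langle\sX,\pi^*\sC_j\rangle\otimes\cO((c-1-j)E)$ for $j<c$ and $\pi^*\sC_j$ for $j\geq c$. This proves (2).
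\end{proof}

\begin{thm}\label{thm:embed}
For every smooth projective variety $X$, there is a smooth projective rational variety $Y$ such that $\ell(\Db(Y))<\infty$ and $\Db(X)$ is an admissible subcategory of $\Db(Y)$.
\end{thm}

\begin{proof}
Take $\sE$ and $\Psi$ from Lemma \ref{lem:lift}, and $f\colon Z\to\bP^N$ from Lemma \ref{lem:tower}. Embed $Z$ into a hyperplane of some $\bP^m$, and choose a $k$-point $o\in\bP^m$ outside this hyperplane. Together with $f$, this embeds $Z$ into $\bP^N\times\bP^m$. Let $B$ be the blow-up of $\bP^N\times\bP^m$ along $Z$. It is rational and has a full exceptional sequence. As $\bP^N\times\{o\}$ misses $Z$, it lifts to a closed embedding $j\colon\bP^N\to B$.

Apply Lemma \ref{lem:blowup}\,(1) to the component $\Db(\bP^N)\boxtimes\cO$ of $\Db(\bP^N\times\bP^m)$. This gives $\Cyl(f^*)\preceq\Db(B)$. The functor $j^*$ vanishes on the component $\Db(Z)$ of this cylinder and is the identity on the component $\Db(\bP^N)$. So it sends $(F,z,\varphi)$ to $F$. The other projection $(F,z,\varphi)\mapsto z$ has kernel $\Db(\bP^N)$ and the fully faithful right adjoint
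\[
z\mapsto(f_*z,\,z,\,f^*f_*z\to z).
\]
Using this adjoint as the middle embedding, we obtain
\[
\sE\preceq\Db(Z)\preceq\Cyl(f^*)\preceq\Db(B),\qquad j^*|_{\sE}\cong f_*|_{\sE}\cong\Psi.
\]
By \eqref{eq:prec}, $\Cyl(i^*\Psi)\preceq\Cyl(i^*j^*)$. Hence the cylinder of the restriction functor $i^*j^*\colon\Db(B)\to\Db(X)$ has finite length.

Choose $s\geq1$ with $2^s\geq\dim B+s$. Embed $X$ into a fibre $B\times\{\mathrm{pt}\}$ of $B\times(\bP^1)^s$, and let $Y$ be the blow-up of $B\times(\bP^1)^s$ along $X$. Then $Y$ is rational, and $\Db(X)$ is admissible in $\Db(Y)$. The category $\Db(B\times(\bP^1)^s)$ decomposes into $2^s$ copies of $\Db(B)$, twisted by line bundles from $(\bP^1)^s$. On each copy, restriction to $X$ is $i^*j^*$. By Lemma \ref{lem:blowup}\,(2), $\Db(Y)$ decomposes into copies of $\Cyl(i^*j^*)$ and of $\Db(B)$. All of these have finite length, and hence so does $\Db(Y)$.
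\end{proof}

\begin{rem}
If $X$ is a complex elliptic curve, then $K_0(\Db(Y))$ is uncountable. So a smooth projective variety of finite length need not have a full exceptional sequence, or even a finitely generated Grothendieck group. More generally, over $\mathbb C$ a Tate twist of the cohomology of $X$ is a direct summand of the cohomology of $Y$.
\end{rem}

The bound in Theorem \ref{intro:ten} is uniform, whereas the series that we construct on varieties grow with the variety. We do not know whether this growth is necessary.

\begin{ques}
Is there a constant $c$ such that, for every $X$, the variety $Y$ in Theorem \ref{thm:embed} can be chosen with $\ell(\Db(Y))\leq c$?
\end{ques}

\end{document}
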